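# Resonances of surfaces with hyperbolic ends: beyond the geodesic boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** We improve Borthwick's geometric upper bound for the number of resonances of a surface with hyperbolic ends. For general surfaces we show that the funnels may be extended past their closed geodesics, which lowers the constant. For hyperbolic surfaces with $\chi<0$ we replace each term $\ell_j/4$ in his bound $|\chi|+\sum\ell_j/4$ by an explicit, strictly smaller quantity. When there are no cusps, we also find the largest resonance-free sector about the negative real axis and prove the lower bound $(\chi^2+(\sum\ell_j/2\pi)^2)^{1/2}$ for the same counting constant.

## 1. Introduction

### 1.1 Setting and known results

Let $X=X_c\sqcup Y_1\sqcup\dots\sqcup Y_n$ be a surface with hyperbolic ends, as in [B12]. Here $X_c$ consists of a compact core, with arbitrary metric and possibly with boundary, and finitely many hyperbolic cusps. The other ends are
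$$Y_j=[b_j,\infty)\times\mathbb R/\ell_j\mathbb Z,\qquad g=dr^2+w(r)^2dt^2 .$$
Either $w=\cosh r$ (a funnel $F_{\ell_j,b_j}$), or $w=\sinh r$, $\ell_j=2\pi$ and $b_j>0$ (a planar end).

Let $P$ be the Laplacian plus a smooth real potential supported in the core. Let $\mathcal R$ be the multiset of poles of $R(s)=(P-s(1-s))^{-1}$, and put
$$N(t)=\#\{\zeta\in\mathcal R:|\zeta-\tfrac12|\le t\},\quad \tilde N(a)=2\int_0^a\frac{N(t)-N(0)}{t}\,dt,\quad B=\limsup_{a\to\infty}\frac{\tilde N(a)}{a^2}.$$
(The denominator is misprinted as $t^2$ in the arXiv version of [B12], whose numbering we use.)

Guillopé and Zworski [GZ95, GZ97] proved that $N(t)=O(t^2)$, and that $N(t)\asymp t^2$ if the $0$-volume is nonzero. Following Stefanov [S], Borthwick [B12, Thm. 1.4] proved
$$B\le\frac{\operatorname{vol}X_c}{2\pi}+\sum_jA(Y_j),\tag{1.1}$$
**provided that all $b_j\ge0$.** Here $A(Y)=\lim N_Y(t)/t^2$ for the isolated end $Y$ with Dirichlet condition.

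This limit exists and is an explicit continuous function of $b$, for planar ends and for funnels with any $b\in\mathbb R$ ([B10, Thm. 1.2], [B12, Thms. 7.1, 8.1]). After a change of variables, the funnel formula reads $A(F_{\ell,b})=-\frac{\ell}{2\pi}\sinh b+\ell\,\Theta(b)$, where
$$\Theta(b)=\frac2{\pi^2}\int_0^{\pi/2}\!\!\int_0^\infty\Big[\pi(\sin\theta-\xi)+2\operatorname{Re}\int_0^b\sqrt{e^{2i\theta}+\xi^2\operatorname{sech}^2r}\,dr\Big]_+d\xi\,d\theta .$$
The function $\Theta$ is strictly increasing, with $\Theta(-\infty)=0$ and $\Theta(0)=\frac14$.

For a geometrically finite hyperbolic surface with Euler characteristic $\chi<0$, (1.1) becomes
$$B\le|\chi|+L/4,\qquad L=\textstyle\sum_j\ell_j.\tag{1.2}$$
From this Borthwick deduced $N(t)\ge c_k|\chi|(1+L/4|\chi|)^{-2/k}t^2$ for each $k\in\mathbb N$ [B12, Cor. 1.2].

To my knowledge these constants have not been improved. Later global bounds treat covers [PS], unitary twists [DFP] and analytic ends [J]. The improved fractal Weyl bounds [D, C, So] concern strips, which contain only $o(t^2)$ of the resonances.

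### 1.2 New results

Borthwick notes that one might hope to improve (1.1) by allowing $b_j<0$, and explains why his method cannot do this [B12, §§1, 4]. We remove the restriction.

**Theorem 1.** *The bound (1.1) holds with arbitrary $b_j\in\mathbb R$ in the funnel ends.*

Moving a cut from $r=0$ to $r=b<0$ replaces $\ell/4$ by the smaller number $\ell\,\Theta(b)$. The bound is sharp for each $b$, since equality holds for $X=F_{\ell,b}$.

In Theorems 2–4, $X=\Gamma\backslash\mathbb H$ is a smooth, oriented, geometrically finite hyperbolic surface with $\chi<0$ and at least one funnel, and $P=\Delta$.

Let $\Sigma=\bigsqcup\Sigma_j$ be the union of the closed geodesics bounding the funnels. Identify $\Sigma_j$ with the circle at infinity of its funnel along the outward normals. For almost every $t\in\Sigma$, the *inward* normal geodesic ends at a point $T(t)$ of one of these circles. Put
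$$V=\log|T'|.$$
The minimum $d_j$ of $V$ on $\Sigma_j$ is the length of the shortest orthogeodesic starting on $\Sigma_j$ (see §3). An orthogeodesic is a geodesic arc orthogonal to $\Sigma$ at both ends.

With $D=-i\partial_t$, define
$$E(\phi)=\frac1{2\pi}\langle D\coth(\pi D)\phi,\phi\rangle_{L^2},$$
$$\mathcal E_j(\theta)=\inf\{E(\phi):\phi\in\operatorname{Lip}(\Sigma_j;\mathbb R),\ \phi\ge\pi\sin\theta-V\cos\theta\text{ a.e.}\},\qquad \beta_j=\frac2\pi\int_0^{\pi/2}\mathcal E_j\,d\theta .$$
The integrand is bounded, and it is measurable because $\mathcal E_j(\theta)/\cos^2\theta$ is monotone.

**Theorem 2.** *With or without cusps, $B\le|\chi|+\sum_j\beta_j$. Moreover:*

*(a) $\beta_j\le\ell_jG(d_j)$ and $d_j\ge\log\coth(\ell_j/4)$, where*
$$G(d)=\frac1{2\pi}\Big[\Big(1+\frac{d^2}{\pi^2}\Big)\arctan\frac\pi d-\frac d\pi\Big]<\min\Big(\frac14,\frac1{3d}\Big).$$

*(b) $\beta_j\le\frac14\ell_j-\frac19(1-e^{-\ell_j/2})^2$.*

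Thus (1.2) is never attained by an infinite-area surface with $\chi<0$. A narrow funnel contributes $O(\ell/\log(1/\ell))$ instead of $\ell/4$.

**Theorem 3.** *Suppose $X$ has no cusps, and let $d=\min d_j$. Every resonance with $\operatorname{Re}\zeta<0$ satisfies $|\cos\pi\zeta|\ge e^{d|\operatorname{Re}\zeta|}$. In particular*
$$\pi|\operatorname{Im}\zeta|>d\,|\operatorname{Re}\zeta| .$$
*The angle is optimal: there are resonances with $\operatorname{Re}\zeta_m\to-\infty$ and $|\operatorname{Im}\zeta_m/\operatorname{Re}\zeta_m|\to d/\pi$.*

It was known that the negative integers are not resonances [BO], while $0$ is one (see [APW]).

**Theorem 4.** *Suppose $X$ has no cusps. Then*
$$\sum_{\operatorname{Im}\zeta>0,\ |\zeta-\frac12|\le R}\frac1{(\zeta-\frac12)^2}=\Big(\chi+\frac{iL}{2\pi}\Big)\log R+O(1).\tag{1.3}$$
*Consequently*
$$B\ \ge\ \liminf_{R\to\infty}\frac1{\log R}\int_1^R\frac{N(t)}{t^3}\,dt\ \ge\ \sqrt{\chi^2+\frac{L^2}{4\pi^2}} .\tag{1.4}$$
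*Also $\liminf N(t)/t^2\ge c\,(|\chi|+L)$, with an absolute constant $c>0$.*

For surfaces without cusps, the upper and lower bounds for $B$ differ by a factor less than $1.87$, and the resonances determine both $L$ and $d$. For the three-funnel surface with $\ell_1=\ell_2=\ell_3=1$ we get $1.10<B<1.30$, whereas (1.2) gives $B\le1.75$. We do not prove that $N(t)/t^2$ converges.

## 2. Facts from scattering theory

Throughout, $s=\frac12+z$, $z=ae^{i\theta}$ and $z_\zeta=\frac12-\zeta$.

A *channel* $\alpha$ is a Fourier mode $e^{i\xi t}$, $\xi=2\pi k/\ell_j$, in an end $Y_j$, or the constant mode in a cusp. Put $\rho=2e^{-r}$ in $Y_j$, and $\rho=w=e^{-r}$ in a cusp. In a channel, the solutions of $(P-s(1-s))u=0$ are $w^{-1/2}U$, where
$$U''=(z^2+q)U,\qquad q=\frac{\xi^2+\frac14}{\cosh^2r},\quad\frac{k^2-\frac14}{\sinh^2r},\quad0\tag{2.1}$$
for funnels, planar ends and cusps respectively. For $2z\notin\mathbb Z$ let $U_\pm=\rho^{\pm z}(1+O(\rho^2))$ be the Frobenius solutions.

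We use the following results from [GZ97] and [B12, §§3–4]; see also [B16]. They apply when some $b_j<0$, since the core can be enlarged.

**(S1)** For $\operatorname{Re}s>\frac12$ outside a discrete set, smooth data $\psi=(\psi_\alpha)$ determine a unique generalized eigenfunction with components $w^{-1/2}(\psi_\alpha U_-+(S\psi)_\alpha U_+)$. This defines the scattering matrix $S=S(s)$.

Let $S_0$ be the diagonal operator given in each end by the scattering matrix of the model $F_{\ell_j,0}$ or $\mathbb H$, and by $1$ in the cusps. Then $SS_0^{-1}-1$ is trace class, and $\tau=\det SS_0^{-1}$ satisfies $\tau(s)\tau(1-s)=1$.

**(S2)** Let $\mathcal R_0$ be the union of the resonance sets of the models. The resonances of $F_{\ell,0}$ are $-1-2\mathbb N_0+\frac{2\pi i}\ell\mathbb Z$, with multiplicity two. If $H,H_0$ are the genus two Hadamard products over $\mathcal R,\mathcal R_0$, then
$$\tau(s)=e^{p(s)}\frac{H(1-s)H_0(s)}{H(s)H_0(1-s)},\qquad\deg p\le2 .$$

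**(S3)** Let $\mathcal V=\operatorname{vol}X_c-\sum_j\ell_j\int_0^{b_j}w\,dr$ be the area of $X$ relative to the models. Then $\arg\tau(\frac12+ix)=-\frac12\mathcal Vx^2+O(x\log x)$ as $x\to+\infty$, and
$$\tilde N(a)-\tilde N_0(a)=\frac{\mathcal V}{2\pi}a^2+\frac2\pi\int_0^{\pi/2}\log|\tau(\tfrac12+ae^{i\theta})|\,d\theta+o(a^2).\tag{2.2}$$
Here $\tilde N_0$ counts $\mathcal R_0$. In the hyperbolic case $\mathcal V=2\pi|\chi|$ and $\tilde N_0(a)\sim La^2/4$.

We record two consequences. Put
$$\kappa(\lambda)=\log\frac{1-\lambda}{1+\lambda}+2\lambda,\qquad \Phi(z)=\sum_{\zeta\in\mathcal R,\ \zeta\ne1/2}\kappa(z/z_\zeta),$$
with cuts along the real rays $|\lambda|\ge1$. Define $\Phi_0$ in the same way from $\mathcal R_0$. Recentring the products at $\frac12$ gives
$$\tau(\tfrac12+z)=\exp\big(\Phi(z)-\Phi_0(z)+c_1z+c_0\big).\tag{2.3}$$
There is no quadratic term, because $\kappa$ is odd and $\tau(s)\tau(1-s)=1$.

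On the circle $|\lambda|=x$, the $L^2(d\theta)$ norm of $\operatorname{Re}\kappa$ is at most $C\min(x,x^3)$. Since both counting functions are $O(t^2)$, summation gives
$$\big\|\log|\tau(\tfrac12+ae^{i\theta})|\big\|_{L^2(d\theta)}=O(a^2).\tag{2.4}$$
We combine this with the following form of Vitali's theorem.

**(V)** If $f_m$ is bounded in $L^2(0,\frac\pi2)$ and $\limsup f_m\le f$ a.e., with $f$ bounded, then $\limsup\int f_m\le\int f$.

## 3. The scattering determinant of a hyperbolic surface

### 3.1 The map $T$

The limit set $\Lambda$ has measure zero. Its complement $\Omega\subset\partial\mathbb H$ is a union of open intervals, the *gaps*. Each gap carries the arclength coordinate $t(x)$ of the geodesic above it, and $\Gamma\backslash\Omega=\Sigma$.

Lift $\Sigma_j$ to the imaginary axis, with its funnel on the left. The outward normal at $ie^t$ ends at $-e^t$, and the inward normal ends at $e^t$. On a gap $(e^{t_1},e^{t_2})$ the arclength coordinate is $\log\frac{x-e^{t_1}}{e^{t_2}-x}$. So on $J=(t_1,t_2)$,
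$$e^{V(t)}=\frac12\Big(\coth\frac{t-t_1}2+\coth\frac{t_2-t}2\Big).\tag{3.1}$$

The intervals $J$ fill $\Sigma$ up to a null set. This is the decomposition behind Basmajian's identity $\sum|J|=L$ [Ba]. On $J$, the function $V$ has a nondegenerate minimum at the midpoint. Its value $\log\coth(|J|/4)$ is the distance between the two geodesics, that is, the length of the corresponding orthogeodesic.

The set $\Lambda\cap(0,\infty)$ is nonempty and invariant under multiplication by $e^{\ell_j}$, so $|J|\le\ell_j$. Hence
$$d_j\ge\log\coth(\ell_j/4),\qquad V(t)\ge-\log\big(1-e^{-\operatorname{dist}(t,\partial J)}\big)\ge e^{-\operatorname{dist}(t,\partial J)}.\tag{3.2}$$

The inverse branch $\iota:\mathbb R\to J$ of $T$ has $|\iota'|$ unimodal, with integral $|J|$ and maximum $\tanh(|J|/4)$. Therefore
$$\int_J|\psi\circ T|^2=\int_{\mathbb R}|\psi|^2|\iota'|\le C|J|\,\|\psi\|^2_{L^2(\Sigma)} .$$
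Summing over $J$ shows that $T^*\psi=\psi\circ T$ is bounded on $L^2(\Sigma)$.

Let $\mathsf A=\operatorname{sech}(\pi D)$ on $L^2(\Sigma)$. On periodic functions, $\mathsf A$ is convolution with the probability density $\mathsf a(t)=(2\pi\cosh\frac t2)^{-1}$. Define
$$K_s=\mathsf A\,e^{(1-s)V}\,T^* .$$
This is a holomorphic family of trace class operators for $\operatorname{Re}s>1$.

### 3.2 A determinant formula

**Proposition 5.** *Let $\Xi_0(s)=\det(1-\cos(\pi s)\mathsf A)$. If $X$ has no cusps, then for $\operatorname{Re}s>1$,*
$$\tau=\Xi/\Xi_0,\qquad\Xi(s)=\det\big(1+\cos(\pi s)K_s\big).$$
*If $X$ has $n_c$ cusps and $\operatorname{Re}s\ge2$, then $\tau=\Xi/\Xi_0$ with $\Xi=\det\big(1+(\cos(\pi s)K_s\oplus0)+Q_s\big)$. Here $Q_s$ has rank at most $2n_c$ and norm at most $e^{C|s|}$.*

*Proof.* We may assume $2s\notin\mathbb Z$. We start from the classical Poisson integral description of $S$. For $\psi\in C^\infty(\Sigma)$ put $\tilde\psi(x)=\psi(t(x))|t'(x)|^{1-s}$ on $\Omega$, and
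$$u(x+iy)=c(s)\int_{\mathbb R}\Big(\frac y{y^2+(x-x')^2}\Big)^s\tilde\psi(x')\,dx',\qquad c(s)=\frac{\Gamma(s)}{\sqrt\pi\,\Gamma(s-\frac12)} .$$
This eigenfunction is $\Gamma$-invariant because $|dt|$ is.

In the disc model $\tilde\psi$ is bounded. So $u=O(e^{(\operatorname{Re}s-1)r})$ in a cusp, and its cusp data vanish. At $x\in\Omega$, the coefficient of $y^{1-s}$ in $u$ is $\tilde\psi(x)$. The coefficient of $y^s$ is the finite part integral $c(s)\int|x-x'|^{-2s}\tilde\psi(x')\,dx'$.

Take $x=-e^t$, where $\rho\sim ye^{-t}$. Substitute $x'=-e^{t'}$ on the negative axis and $x'=e^{t'}$ on the positive axis. The funnel block of $S$ is then
$$S^{\rm ff}\psi=c(s)\Big(\big|2\sinh\tfrac t2\big|^{-2s}*\psi+\big(2\cosh\tfrac t2\big)^{-2s}*\big(e^{(1-s)V}T^*\psi\big)\Big).$$

The second kernel has Fourier transform $\mathrm B(s+i\xi,s-i\xi)$, where $\mathrm B$ is the beta function. By continuation from $0<\operatorname{Re}s<\frac12$ and the reflection formula, the first has Fourier transform
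$$\sum_\pm\mathrm B(s\pm i\xi,1-2s)=\mathrm B(s+i\xi,s-i\xi)\,\frac{\cosh\pi\xi}{\cos\pi s}.$$
Hence $S^{\rm ff}=S_\infty(1+\cos(\pi s)K_s)$, where $S_\infty$ is the multiplier
$$S_\infty(\xi)=2^{1-2s}\frac{\Gamma(\frac12-s)}{\pi\Gamma(s-\frac12)}\,\Gamma(s+i\xi)\Gamma(s-i\xi)\cosh\pi\xi .\tag{3.3}$$

The same computation applies to the hyperbolic cylinder, where $V=0$ and $T$ exchanges the two circles. So the diagonal blocks of the cylinder's scattering matrix equal $S_\infty$. Taking odd data gives $S_0=S_\infty(1-\cos(\pi s)\mathsf A)$ on the funnel channels.

Now suppose there are cusps, and extend $S_\infty$ by $1$ on the cusp channels. Choose invariant horoballs that are disjoint from each other and from the lifts of $\Sigma$. Let $h_p$ be the Euclidean diameter of the one based at $p>0$. Up to a normalizing factor $e^{O(|s|)}$, the eigenfunction with data $1$ in one cusp is the Eisenstein series
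$$u_c(x+iy)=\sum_p\big(h_py/|x+iy-p|^2\big)^s ,$$
summed over the orbit of that cusp.

Its $\rho^s$ coefficient at $-e^t$ is $\sum_p(h_p/p)^s(2\cosh\frac{t-\log p}2)^{-2s}$. Applying $S_\infty^{-1}$ gives
$$c(s)^{-1}\cos(\pi s)\sum_p(h_p/p)^s\,\mathsf a(t-\log p).$$
Disjointness gives $h_p\le2p$ and $\sum_{1\le p<e^{\ell_j}}h_p^2<\infty$. So this function is $O(e^{C|s|})$ for $\operatorname{Re}s\ge2$.

The cusp rows of $S$ are read off from the means of $u$ and $u_c$ over fixed closed horocycles. There $|u_c|\le e^{C|s|}$. Also $|u|\le e^{C|s|}\|\psi\|_{L^2}$, because in the variable $t'$ the Poisson kernel is $O(e^{C|s|-2|t'|})$ and $T^*$ is bounded. Thus $S_\infty^{-1}S=1+(\cos(\pi s)K_s\oplus0)+Q_s$, with $Q_s$ as stated.

Finally, $SS_0^{-1}$ and $S_0^{-1}S$ are both trace class perturbations of $1$. They have the same finite principal minors, because $S_0$ is diagonal. So their determinants agree, and $\tau=\Xi/\Xi_0$. ∎

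**Lemma 6.** *As $a\to\infty$, $a^{-2}\log|\Xi_0(\frac12+ae^{i\theta})|\to\frac L2\sin^2\theta$ in $L^1(0,2\pi)$.*

*Proof.* The entire function $\Xi_0=\prod_{j,k}(1-\cos\pi s/\cosh\pi\xi)$ satisfies
$$\log|\Xi_0|\le\sum_{j,k}\log\big(1+2e^{\pi|\operatorname{Im}s|-\pi|\xi|}\big)=\tfrac L2a^2\sin^2\theta+O(a).$$
Its $j$-th factor has double zeros on $2\mathbb Z+\frac{2\pi i}{\ell_j}\mathbb Z$ and no others. So $\Xi_0$ has $\frac L2t^2+O(t)$ zeros in $|z|\le t$.

By Jensen's formula, the mean of $\log|\Xi_0|$ on $|z|=a$ is $\frac L4a^2+O(a)$. This equals the mean of the upper bound up to $O(a)$, which proves the lemma. ∎

## 4. Proof of Theorem 2

**Lemma 7.** *Let $\phi$ be a real trigonometric polynomial on $\mathbb R/\ell\mathbb Z$, and let $\mu_i$ be the singular values of $\mathsf Ae^{a\phi}$. For each fixed $C>0$,*
$$\sum_i\log(1+C\mu_i)\le E(\phi)a^2+o(a^2)\qquad(a\to\infty).$$

*Proof.* Write $\mathsf Af(t)=\langle f,\mathsf a_t\rangle$. Fredholm's expansion gives
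$$\prod_i(1+\mu_i^2)=\sum_{m\ge0}\frac1{m!}\int\det\big[\langle\mathsf a_{t_i},\mathsf a_{t_j}\rangle\big]\,e^{2a\sum\phi(t_i)}\,dt_1\cdots dt_m .\tag{4.1}$$

Fix $0<\eta<h<\pi$. The function $\mathsf Af$ is holomorphic and bounded by $C_h\|f\|$ on the cylinder $\{|\operatorname{Im}t|\le h\}/\ell\mathbb Z$. The Green function of this cylinder with pole at $0$ is
$$\mathfrak g(t)=\sum_{k\in\mathbb Z}\log\Big|\coth\frac{\pi(t+k\ell)}{4h}\Big| .$$
Suppose $\|f\|=1$ and $\mathsf Af$ vanishes at the distinct real points $t_1,\dots,t_{i-1}$. The maximum principle gives
$$|\mathsf Af(t_i)|\le C_h\exp\Big(-\sum_{j<i}\mathfrak g(t_i-t_j)\Big).$$
By duality, this bounds the distance from $\mathsf a_{t_i}$ to the span of the preceding vectors. The Gram determinant in (4.1) is the product of the squares of these distances. It is therefore at most $C_h^{2m}\exp(-\sum_{i\ne j}\mathfrak g(t_i-t_j))$.

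We now use Onsager's device for Coulomb systems. For real $t$ we have $\mathfrak g(t)\ge\mathfrak g(t+i\eta)$, because $|\coth(x+iy)|$ decreases in $y\in[0,\frac\pi4]$. Convolution with $\mathfrak g(\cdot+i\eta)$ is the positive multiplier
$$\omega(\xi)=\frac{\pi\sinh((h-\eta)\xi)}{\xi\cosh h\xi}.$$
Put $\nu=\sum\delta_{t_i}$. Completing the square gives
$$2a\sum_i\phi(t_i)-\sum_{i\ne j}\mathfrak g(t_i-t_j)\le2a\langle\phi,\nu\rangle-\langle\omega(D)\nu,\nu\rangle+m\,\mathfrak g(i\eta)\le a^2\langle\omega(D)^{-1}\phi,\phi\rangle+m\,\mathfrak g(i\eta).$$
Summing over $m$ in (4.1), we obtain
$$\sum\log(1+\mu_i^2)\le a^2\langle\omega(D)^{-1}\phi,\phi\rangle+C_{h,\eta}.$$
The coefficient of $a^2$ tends to $2E(\phi)$ as $h\to\pi$ and $\eta\to0$.

Finally, $\log(1+C\mu)\le\frac12\log(1+\mu^2)+C'\min(\mu,1)$. Since $\mu_i\le e^{C''a-ci}$, we have $\sum\min(\mu_i,1)=O(a)$. ∎

*The main inequality.* Fix $\theta\in(0,\frac\pi2)$. Suppose $\phi\ge\pi\sin\theta-V\cos\theta$, and that $\phi$ is a trigonometric polynomial on each circle. Put $a'=a-1/(2\cos\theta)$. For large $a$,
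$$\big|\cos(\pi s)e^{(1-s)V}\big|\le e^{\pi a\sin\theta-a'V\cos\theta}\le e^{a'\phi+\frac\pi2\tan\theta}\le Ce^{a\phi}.$$
So $\cos(\pi s)K_s$ equals $\mathsf Ae^{a\phi}$ times an operator bounded uniformly in $a$.

Adding $Q_s$ shifts the index of the singular values by at most $2n_c$, and the first $2n_c$ of them are at most $e^{Ca}$. Weyl's inequality and Lemma 7 therefore give
$$\log|\Xi(s)|\le a^2\sum_jE(\phi|_{\Sigma_j})+o(a^2).$$

The Fejér means of a Lipschitz function converge uniformly and in $H^1$. After adding small constants, we see that trigonometric polynomials suffice in the infimum defining $\mathcal E_j$. Thus $\limsup a^{-2}\log|\Xi|\le\sum_j\mathcal E_j(\theta)$.

Choose $a_m\to\infty$ with $\tilde N(a_m)/a_m^2\to B$. Passing to a subsequence, we may assume that the convergence in Lemma 6 holds a.e. Then
$$\limsup_m a_m^{-2}\log|\tau(\tfrac12+a_me^{i\theta})|\le\sum_j\mathcal E_j(\theta)-\tfrac L2\sin^2\theta\quad\text{a.e.}$$
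By (2.2), (2.4) and (V),
$$B\le\tfrac L4+|\chi|+\sum_j\beta_j-\tfrac L4=|\chi|+\sum_j\beta_j .$$

*Proof of (a).* Take the constant $\phi=(\pi\sin\theta-d_j\cos\theta)_+$, for which $E(\phi)=\ell_j\phi^2/2\pi^2$. Substituting $v=\cot\theta$ gives
$$\frac{\beta_j}{\ell_j}\le\frac1\pi\int_0^{\pi/d_j}\frac{(1-d_jv/\pi)^2}{(1+v^2)^2}\,dv=G(d_j).$$
Replacing the numerator by $1$ gives $G<\frac14$. Replacing the denominator by $1$ gives $G(d)<\frac1{3d}$. The bound on $d_j$ is in (3.2).

*Proof of (b).* Parametrize $\Sigma_j$ by $|t|\le\ell_j/2$, with $t=0$ an endpoint of some interval $J$. By (3.2), $W=e^{-|t|}\le V$. The choice $\phi=\pi\sin\theta-W\cos\theta$ gives
$$\beta_j\le\frac{\ell_j}4-\frac1{\pi^2}\int W+\frac12E(W).$$

Put $x=e^{-\ell_j/2}$. Then $\int W=2(1-x)$ and $\|W\|^2=\|W'\|^2=1-x^2$. Since $(\xi\coth\pi\xi)^2\le\xi^2+\pi^{-2}$, the Cauchy–Schwarz inequality gives
$$E(W)\le\frac{\sqrt{1+\pi^2}}{2\pi^2}(1-x^2)\le\frac{5}{3\pi^2}(1-x^2).$$
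Hence
$$\frac{\ell_j}4-\beta_j\ge\frac{1-x}{\pi^2}\Big(2-\frac56(1+x)\Big)\ge\frac7{6\pi^2}(1-x)^2\ge\frac19(1-x)^2.\qquad∎$$

## 5. Proof of Theorem 3

In $\operatorname{Re}s>1$, the functions $H(s)$ and $H_0(s)$ have no zeros, and $H_0(1-s)$ has the same divisor as $\Xi_0$. By (S2) and Proposition 5, the zeros of $\Xi$ there are exactly the points $1-\zeta$ with $\zeta\in\mathcal R$ and $\operatorname{Re}\zeta<0$.

If $\Xi(s)=0$, then $\psi=-\cos(\pi s)K_s\psi$ for some smooth $\psi\ne0$. Since $\mathsf A$ and $T^*$ do not increase the supremum norm,
$$1\le|\cos\pi s|\,e^{(1-\operatorname{Re}s)d}.$$
This is the first assertion. The sector follows from $|\cos\pi\zeta|\le\cosh(\pi\operatorname{Im}\zeta)$.

For optimality, let $t_1,\dots,t_M$ be the points where $V=d$. They are the endpoints of the shortest orthogeodesics, and $T$ permutes them. Let $s\to\infty$ in a closed subsector of $\operatorname{Re}s>0$, and consider the measures
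$$d\nu_s=\sqrt s\,e^{(1-s)(V-d)}dt .$$
By Laplace's method they have bounded total variation. Their variation away from the $t_i$ tends to $0$, and their mass near $t_i$ tends to $\nu_i=(2\pi/V''(t_i))^{1/2}>0$.

Let $\mathsf A(t,t')\ge0$ be the kernel of $\mathsf A$. Fredholm's expansion for $e^{(1-s)V}T^*\mathsf A$ gives
$$\det\big(1+\lambda\sqrt s\,e^{(s-1)d}K_s\big)=\sum_m\frac{\lambda^m}{m!}\int\det[\mathsf A(Tx_i,x_j)]\,d\nu_s(x_1)\cdots d\nu_s(x_m).$$
Hadamard's inequality bounds the $m$-th term by $(C|\lambda|)^mm^{m/2}/m!$. So the sum converges, locally uniformly in $\lambda$, to the polynomial
$$\Pi(\lambda)=\det\big(1+\lambda[\mathsf A(Tt_i,t_j)\nu_j]_{i,j\le M}\big).$$
This matrix has nonnegative entries and positive row sums, so its spectral radius is positive. Thus $\Pi$ has a root $\lambda_0\ne0$.

Define $s_m$ by $(d+i\pi)s_m=2\pi im-\frac12\log m+c$. Then $\operatorname{Re}s_m\to\infty$ and $\operatorname{Im}s_m/\operatorname{Re}s_m\to d/\pi$. Near $s_m$ we have $\cos\pi s\sim\frac12e^{-i\pi s}$. So for a suitable constant $c$,
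$$\cos(\pi s)\,e^{(1-s)d}s^{-1/2}\Big|_{s=s_m+\varepsilon}\longrightarrow\lambda_0e^{-(d+i\pi)\varepsilon}$$
locally uniformly in $\varepsilon\in\mathbb C$. Hence $\Xi(s_m+\varepsilon)\to\Pi(\lambda_0e^{-(d+i\pi)\varepsilon})$. By Hurwitz's theorem, $\Xi$ has a zero at $s_m+o(1)$. ∎

## 6. Proof of Theorem 4

We use a form of Carleman's formula. The real part of (1.3) comes from the known phase asymptotics (S3), and the imaginary part from Proposition 5. Taking absolute values in a complex trace asymptotic to bound a counting function from below is an idea familiar from [AM].

Rotate the contour to the imaginary axis and use $\int_0^\infty(x-\arctan x)x^{-3}dx=\frac\pi4$. This gives
$$\int_0^\infty\kappa(x\lambda)\,x^{-3}dx=\mp\frac{i\pi}2\lambda^2\qquad(\pm\operatorname{Im}\lambda>0).$$
So for $\operatorname{Re}z>0$ (by continuity when $z$ is real),
$$\int_0^\infty\operatorname{Re}\kappa(x/z)\frac{dx}{x^3}=\frac\pi2|\operatorname{Im}z^{-2}|,\qquad\int_0^\infty\operatorname{Im}\kappa(ix/z)\frac{dx}{x^3}=\frac\pi2\operatorname{Re}z^{-2}.\tag{6.1}$$

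If $|z|\le R$, the part of either integral over $x>R$ is $O(1/(R|z|))$. If $|z|>R$, the part over $x<R$ is $O(R/|z|^3)$. These errors sum to $O(1)$ over $z=z_\zeta$, because $N(t)=O(t^2)$.

The only resonances with $\operatorname{Re}\zeta\ge\frac12$ are finitely many real ones [B16, Ch. 7]. Therefore
$$\int_1^R\operatorname{Re}\Phi(x)\frac{dx}{x^3}=\frac\pi2\sum_{0<|z_\zeta|\le R}|\operatorname{Im}z_\zeta^{-2}|+O(1),$$
$$\int_1^R\operatorname{Im}\Phi(ix)\frac{dx}{x^3}=\frac\pi2\sum_{0<|z_\zeta|\le R}\operatorname{Re}z_\zeta^{-2}+O(1).$$
The same formulas hold for $\Phi_0$. The set $\mathcal R_0$ is a union of half-lattices of total density $L/2\pi$. For $\mathcal R_0$ the two sums are therefore $\frac L\pi\log R+O(1)$ and $O(1)$.

For real $s\to+\infty$, the trace norm of $K_s$ tends to $0$, so $\Xi(s)\to1$. The function $\log|\Xi_0|$ is periodic and locally integrable on $\mathbb R$. Hence
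$$\int_1^R\log|\tau(\tfrac12+x)|\,x^{-3}dx=O(1).$$
By (S3), $\arg\tau(\frac12+ix)=\pi\chi x^2+O(x\log x)$. Now (2.3) gives, for $\mathcal R$,
$$\sum_{0<|z_\zeta|\le R}|\operatorname{Im}z_\zeta^{-2}|=\frac L\pi\log R+O(1),\qquad\sum_{0<|z_\zeta|\le R}\operatorname{Re}z_\zeta^{-2}=2\chi\log R+O(1).$$

The set $\mathcal R$ is symmetric under conjugation, and by Theorem 3 it has finitely many real points. Also $\operatorname{Im}z_\zeta^{-2}>0$ when $\operatorname{Im}\zeta>0$. This proves (1.3).

The triangle inequality then gives (1.4), since
$$\sum_{\operatorname{Im}\zeta>0,\ |z_\zeta|\le R}|z_\zeta|^{-2}=\int_1^R\frac{N(t)}{t^3}dt+O(1)=\int_1^R\frac{\tilde N(t)}{t^3}dt+O(1).$$

For the last assertion, let $x\to\infty$ with $x+\frac12$ an odd integer. Then $\log|\tau(\frac12+x)|=O(1)$, and $x$ has distance at least $1$ from the points $z_\zeta$, $\zeta\in\mathcal R_0$. Riemann sums and (6.1) give $\operatorname{Re}\Phi_0(x)\sim\frac L2x^2$ and $\operatorname{Im}\Phi_0(ix)=o(x^2)$. By (2.3),
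$$\operatorname{Re}\Phi(x)\sim\tfrac L2x^2,\qquad\operatorname{Im}\Phi(ix)\sim\pi\chi x^2 .$$

In the rest of this proof $C$ denotes absolute constants, and $M=|\chi|+L$. The quantity $C\min(|\lambda|,|\lambda|^3)$ bounds $|\operatorname{Im}\kappa(\lambda)|$. It also bounds $\operatorname{Re}\kappa(\lambda)$ from above when $\operatorname{Re}\lambda\ge0$. So for large $x$,
$$Mx^2\le C\sum_\zeta\min\big(x/|z_\zeta|,\ x^3/|z_\zeta|^3\big).$$

By (1.2), $N(t)\le CMt^2$ for large $t$. Given $y>1$, the terms with $|z_\zeta|\notin[x/y,xy]$ therefore sum to at most $CMx^2/y+O(x)$. The remaining terms sum to at most $yN(xy)$. Taking $y$ to be a large absolute constant gives $N(xy)\ge cMx^2$. Monotonicity of $N$ finishes the proof. ∎

## 7. Proof of Theorem 1

We return to the general setting. We compare $X$ with the Dirichlet ends cut at $r=c_j>b_j$, and average over the position of the cuts. Constants in this section are uniform for $\theta$ in compact subsets of $(0,\frac\pi2)$ and $c_j$ in compact intervals, and $a$ is large.

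### 7.1 A comparison identity

Cut each $Y_j$ at $r=c_j$, and each cusp at a fixed height. In each channel, evaluate at the cut:
$$S^c_\alpha=-\frac{U_-}{U_+},\qquad F_\alpha=w^{-1/2}U_+,\qquad m_\alpha=\frac{U_-'}{U_-}-\frac{U_+'}{U_+}=\frac{2z}{U_+U_-}.$$
We have $U_+\ne0$, since a Dirichlet end has no nonreal eigenvalue. For given $z$ we exclude the countably many $c_j$ at which some $U_-$ vanishes.

Let $S^c,F,\mathsf M$ be the diagonal matrices with entries $S^c_\alpha,F_\alpha,m_\alpha$. Then $S^c$ is the scattering matrix of the Dirichlet ends.

For a function $f$ on the cuts, let $\mathcal Gf$ be the channel components of the restriction of $R(s)(f\,\delta(r-c))$ to the cuts. By the spectral theorem, $R(s)$ is uniformly bounded from the dual of the form domain of $P$ to the form domain. The trace theorem then gives $\|\mathcal G\|\le C$.

For finitely supported $\psi$, let $v$ have components $w^{-1/2}\psi_\alpha(U_-+S_\alpha^cU_+)$ beyond the cuts, and vanish elsewhere. It is continuous, and
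$$(P-s(1-s))v=-f\,\delta(r-c),\qquad f_\alpha=2zF_\alpha U_+^{-2}\psi_\alpha=-m_\alpha F_\alpha S^c_\alpha\psi_\alpha .$$
So $v+R(s)(f\delta)$ is the generalized eigenfunction with data $\psi$. Its second term is in $L^2$, hence is a multiple of $w^{-1/2}U_+$ in each channel beyond the cut. Restricting to the cuts gives
$$F(S-S^c)=-\mathcal G\,\mathsf MFS^c,\qquad\text{that is,}\qquad S=F^{-1}(1-\mathcal G\mathsf M)FS^c.\tag{7.1}$$

Take finite principal minors of $SS_0^{-1}$. The diagonal conjugation by $F$ cancels. Hadamard's inequality bounds the minors of $1-\mathcal G\mathsf M$ by $\prod(1+C|m_\alpha|)$. In a cusp, $m_\alpha=2z$ and $|S^c_\alpha|\le e^{Ca}$. Passing to the limit, we obtain
$$\log|\tau|\le\sum_j\log|\tau_j|+C\sum_je_j(z,c_j)+Ca,\qquad e_j(z,c)=\sum_{k\in\mathbb Z}\log(1+|m_{j,k}|).\tag{7.2}$$
Here $\tau_j$ is the relative scattering determinant of the Dirichlet end $Y_j(c_j)=\{r\ge c_j\}$.

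### 7.2 The error is small on average

**Lemma 8.** *For every compact interval $I\subset(b_j,\infty)$, $\ \int_Ie_j(z,c)\,dc=O(a^{3/2}\log a)$.*

*Proof.* **Low modes.** Suppose $U\not\equiv0$ solves $U''=QU$, with $|Q|\le\lambda^2$ on $I$ and $\lambda\ge1$. We claim that
$$\big|\{r\in I:|U'/U|>\lambda y\}\big|\le C/y\qquad(y\ge4).\tag{7.3}$$

The function $p=U/U'$ satisfies $p'=1-Qp^2$. So $|p'-1|\le\frac14$ wherever $|p|\le\frac1{2\lambda}$. Divide $I$ into $O(\lambda)$ intervals of length at most $\frac1{8\lambda}$. If $|p|<\frac1{4\lambda}$ somewhere in one of them, then $|p|<\frac1{2\lambda}$ and $\operatorname{Re}p'\ge\frac34$ throughout it. The part of that interval where $|p|<\frac1{\lambda y}$ then has measure at most $\frac{8}{3\lambda y}$. This proves (7.3).

Apply (7.3) to $U_\pm$ with $\lambda=C(a+|k|)$. It gives
$$\|\log(1+|m_{j,k}|)\|_{L^2(I)}\le C\log(a+|k|).\tag{7.4}$$
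So the modes $|k|\le a^{3/2}$ contribute $O(a^{3/2}\log a)$.

**High modes.** Let $|k|>a^{3/2}$, so that $q\ge0$ and $a\log|k|=o(|k|)$. Put $\mathcal F=-\operatorname{Re}(\bar z\,U_+'\overline{U_+})$. It tends to $0$ as $r\to\infty$, and by (2.1),
$$-\mathcal F'=\operatorname{Re}z\,\big(|U_+'|^2+(a^2+q)|U_+|^2\big)\ge2\cos\theta\,\sqrt q\;\mathcal F.\tag{7.5}$$
In particular $\mathcal F$ is positive and decreasing.

We have $\int_{2\log|k|}^\infty q\,dr=O(k^{-2})$. So the Volterra equation for $U_+$ gives $|U_+|\ge\frac12|\rho^z|$ for $r\ge2\log|k|$. Integrating the identity in (7.5), we get $\mathcal F(2\log|k|)\ge e^{-Ca\log|k|}$.

On the unit interval immediately to the right of $I$ we have $\sqrt q\ge|k|/C$. The inequality in (7.5) therefore gives $\mathcal F\ge e^{3\gamma|k|}$ on $I$, for some $\gamma>0$.

By (7.3), $|U_+'/U_+|\le|k|^5$ outside a set $I_k\subset I$ of measure $O(k^{-4})$. On $I\setminus I_k$ it follows that
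$$|U_+|^2\ge\frac{\mathcal F}{a|k|^5}\ge e^{2\gamma|k|}.$$

Now apply (7.1) with $X$ replaced by the hyperbolic cylinder, or by $\mathbb H$ for a planar end. Its diagonal entry says that, uniformly on $I$,
$$U_+U_-=-\sigma_kU_+^2+O(a).$$
Here $\sigma_k$ is the diagonal entry of the scattering matrix of that surface. For the cylinder it is (3.3). For $\mathbb H$ it is [B12, §2]
$$2^{1-2s}\frac{\Gamma(\frac12-s)\,\Gamma(s+|k|)}{\Gamma(s-\frac12)\,\Gamma(1-s+|k|)} .$$
In both cases Stirling's formula gives $|\sigma_k|\ge e^{-Ca\log|k|}$.

Thus $|m_{j,k}|\le e^{-\gamma|k|}$ on $I\setminus I_k$. By (7.4) and the Cauchy–Schwarz inequality, $I_k$ contributes $O(k^{-2}\log|k|)$ to the integral. So the high modes contribute $O(1)$ in total. ∎

### 7.3 Conclusion

Choose $a_m\to\infty$ with $\tilde N(a_m)/a_m^2\to B$. By Lemma 8, $a_m^{-2}e_j(a_me^{i\theta},c)\to0$ in $L^1_{\rm loc}$ of $(0,\frac\pi2)\times(b_j,\infty)$. Pass to a subsequence that converges a.e. for every $j$. By Fubini's theorem, for almost every $c_j>b_j$ the convergence holds for almost every $\theta$. Fix such $c_j$.

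The functions
$$f_m(\theta)=a_m^{-2}\Big(\log|\tau|-\sum_j\log|\tau_j|\Big)\big(\tfrac12+a_me^{i\theta}\big)$$
are bounded in $L^2$, by (2.4) applied to $X$ and to each $Y_j(c_j)$. By (7.2), $\limsup f_m\le0$ a.e. So (V) gives $\limsup\int f_m\le0$.

Subtract from (2.2) for $X$ the formulas (2.2) for the ends $Y_j(c_j)$. All model terms cancel, and we obtain
$$B\le\frac1{2\pi}\operatorname{vol}\Big(X\setminus\bigcup_jY_j(c_j)\Big)+\sum_jA(Y_j(c_j)).$$
Let $c_j\downarrow b_j$ and use the continuity of $A$. This proves Theorem 1. ∎
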